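\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\TT{{\mathcal T}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RG{{\rm R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[On the conjecture of Van den Bergh]{On the conjecture of
Van den Bergh for toric singularities with few rays of weights}
\author{Claude}
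\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a toric noncommutative crepant resolution of every
Gorenstein toric singularity whose invariant prime divisors have
classes on at most $r+3$ rays, where $r$ is the rank of the class
group. Neither $r$ nor the dimension is bounded. The statement
contains the theorem of Broomhead on threefolds, and it becomes false
if $r+3$ is replaced by $r+4$.
\end{abstract}

\maketitle

\section{Introduction}
Noncommutative crepant resolutions, or NCCRs, were introduced by
Michel Van den Bergh in \cite{VdB}. An NCCR of a normal Gorenstein
domain $R$ is an algebra $\End_R(M)$, with $M$ a nonzero finitely
generated reflexive module, which has finite global dimension and is
maximal Cohen-Macaulay over $R$. Many singularities have none, but
toric ones are expected to behave better, see
\cite[Conjecture 3.7]{ICM}.

\smallskip\noindent
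{\bf Conjecture \ref{conj}.}
\emph{Every Gorenstein affine toric variety has an NCCR.}
\smallskip

In dimension three this was proved by Broomhead \cite{Broomhead} with
the help of dimer models, see also \cite{IU, SV2}. Most results in
higher dimension are stated in terms of the \emph{weights} of $R$,
that is, the classes of the invariant prime divisors in $\Cl(R)$. They
cover class groups of rank one \cite{VdB, Tomonaga, MS},
quasi-symmetric weights \cite{SV}, Segre products of polynomial rings
\cite{HigNak, Hanihara}, Hibi rings with class group $\ZZ^2$
\cite{Nakajima}, and rings of functions on Calabi-Yau sums of
nonpositive line bundles over products of projective spaces \cite{HN}.
The introduction of \cite{HN} has a recent account with further
references. The resolutions in these results are \emph{toric}, which
means that $M$ is a direct sum of modules of rank one.

If $\Cl(R)$ has rank $r$, then $R$ has $r+\dim R$ weights. So the
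theorem of Broomhead applies when there are at most $r+3$ weights. We
show that it is enough to count their directions.

\smallskip\noindent
{\bf Theorem \ref{main}.}
\emph{Let $R$ be a Gorenstein toric singularity whose class group has
rank $r$. If the nonzero weights of $R$ in $\Cl(R)\otimes\RR$ lie on
at most $r+3$ rays, then $R$ has a toric NCCR.}
\smallskip

A ray may carry any number of weights of any lengths, and the class
group may have torsion. The theorem includes the threefolds, the class
groups of rank one, which give two rays, and the Segre products, which
give $r+1$ rays. The bound is sharp. Indeed, \v{S}penko and Van den
Bergh found a fourfold with $r=2$ and six weights which has no toric
NCCR, see \cite{SV, SV1}. We in fact prove a somewhat larger
statement, Theorem \ref{general}, which also includes the sums of line
bundles mentioned above. We do not prove Conjecture \ref{conj} in
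general.

The resolution is the endomorphism algebra of a tilting sum of line
bundles on a toric stack over $\Spec R$. An induction reduces the
problem to the case where the rays are Gale dual to the vertices of a
convex polygon. The line bundles are then the lattice points of a
generic translate of a zonotope $W$. This zonotope, and the method of
proving generation by translating it, are due to Borisov and Hua
\cite[Sections 6 and 7]{BH}, who used them for toric del Pezzo stacks.
We reprove the properties of $W$ that we need.

The new difficulty is generation. When each vertex of the polygon
carries one variable, a line bundle that enters $W$ is reached by the
Koszul complex of two monomials, which are the products of the
variables along two arcs of the polygon. With several variables at
each vertex, each monomial becomes a product of ideals, and the terms
of its free resolution need not stay in $W$. We replace that
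resolution by a complex obtained from a helix on a product of weighted
projective stacks. Its terms lie in a prescribed thin strip, and Serre
duality bounds them at both ends of the strip. This keeps them in $W$.

The paper has the following structure. Section \ref{sec2} fixes the
notation for weights and quotient stacks. Section \ref{sec3} states
the conjecture and reduces it to finding suitable sets of line
bundles, which we call windows. Section \ref{sec4} contains the
inductive step. In Section \ref{sec5} we attach a zonotope to a
polygon and prove the vanishing of cohomology. The complexes attached
to arcs are built in Section \ref{sec6}, and the proof is completed in
Section \ref{sec7}. Section \ref{sec8} works out a family with $r=2$
and five rays, and Section \ref{sec9} discusses what remains open.

\section{An overview of weights and quotient stacks}\label{sec2}
We work over $\CC$.

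\begin{definition}
A \emph{weight system} is a finitely generated abelian group $A$ with
generators $\beta_1,\ldots,\beta_d$ such that $\sum_p\beta_p=0$. Its
\emph{rank} $r$ is the dimension of $A_\RR=A\otimes\RR$. A \emph{ray}
of the system is a half-line in $A_\RR$ spanned by a non-torsion
weight $\beta_p$.
\end{definition}

An element of $A$ and its image in $A_\RR$ will be denoted by the same
letter. We grade $S=\CC[x_1,\ldots,x_d]$ by $\deg x_p=\beta_p$, which
amounts to an action of $G=\Hom(A,\CC^*)$ on $\CC^d$. The ring $R=S_0$
contains $x_1\cdots x_d$, so it has dimension $d-r$.

By a toric singularity we mean the coordinate ring $R$ of a normal
affine toric variety with a torus fixed point. Its Cox ring $S$ has
one variable for each invariant prime divisor and is graded by
$A=\Cl(R)$. One has $S_0=R$, the $S_\chi$ are the reflexive modules of
rank one, and
\begin{equation}\label{homs}
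\Hom_R(S_\chi,S_{\chi'})=S_{\chi'-\chi},
\end{equation}
see \cite[Chapter 5]{CLS}. The ring $R$ is Gorenstein if and only if
$\sum_p\beta_p=0$. Conversely, a weight system arises in this way
exactly when any $d-1$ of its weights generate $A$ as a monoid. Other
weight systems will occur in the course of the induction.

We call $\theta\in A\otimes\QQ$ \emph{generic} if every set of weights
whose cone contains $\theta$ spans $A_\RR$. For such $\theta$ we put
$$
U_\theta=\Big\{x\in\CC^d:\ \theta\in
\sum_{p:\,x_p\neq0}\RR_{\geq0}\beta_p\Big\},\qquad
X_\theta=[U_\theta/G].
$$
The set $U_\theta$ is the semistable locus of $\theta$, and all of its
points are stable, see \cite[Chapter 14]{CLS}. Thus $X_\theta$ is a
smooth separated Deligne-Mumford stack of dimension $d-r$ which is
proper over $\Spec R$. The graded module $S(\chi)$ defines a line
bundle $\OO(\chi)$ on it, and
$$
\RHom(\OO(\chi),\OO(\chi'))=\RG(U_\theta,\OO)_{\chi'-\chi}.
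$$
The canonical bundle is $\OO(-\sum_p\beta_p)=\OO$.

We identify a ray with the set $B$ of those indices $p$ for which
$\beta_p$ spans it. We write $x_B=(x_p)_{p\in B}$ and
$b=\sum_{p\in B}\beta_p$, and we let $A_B\subseteq A$ be the subgroup
generated by the $\beta_p$ with $p\in B$. The equality
$\alpha=\tau(\alpha)b$ in $A_\RR$ defines a homomorphism
$\tau\colon A_B\to\RR$ with finite kernel and discrete image. It is
positive on these $\beta_p$, and $\tau(b)=1$. A \emph{unit interval}
will always mean a half-open interval of length one.

\begin{lemma}\label{oneray}
Let $B$ be a ray.

{\rm (a)} The cohomology of $\OO$ on $\CC^B\setminus\{0\}$ has a basis
that consists of the ordinary monomials in $x_B$ and of the
\emph{negative} monomials, all of whose exponents are negative. The
degrees of the former satisfy $\tau\geq0$, and those of the latter
satisfy $\tau\leq-1$.

{\rm (b)} Let $J$ be a unit interval and let $\chi\in A$. On any open
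substack of $[\CC^d/G]$ on which $x_B$ does not vanish, the bundles
$\OO(\chi+\alpha)$ with $\alpha\in A_B$ and $\tau(\alpha)\in J$
generate a triangulated category that contains $\OO(\chi+\alpha)$ for
all $\alpha\in A_B$.
\end{lemma}

\begin{proof}
Part (a) is the usual \v{C}ech calculation. The negative monomials sit
in cohomological degree $|B|-1$, which may be zero. For (b), the
Koszul complex of $x_B$ is exact. After a twist, its extreme terms are
$\OO(\chi+\alpha-b)$ and $\OO(\chi+\alpha)$, and the values of $\tau$
on the other terms lie strictly between $\tau(\alpha)-1$ and
$\tau(\alpha)$. Since $\tau$ has discrete image, we can enlarge the
range of $\tau$ one value at a time in either direction.
\end{proof}

\section{Tilting bundles and Van den Bergh's conjecture}\label{sec3}

\begin{conjecture}\label{conj}
Every Gorenstein affine toric variety has an NCCR.
\end{conjecture}

We will approach it through the following notion, which makes sense
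for any weight system.

\begin{definition}\label{window}
A \emph{window} for a weight system is a generic $\theta$ together
with a finite subset $\LL\subset A$ that has two properties.
\begin{itemize}
\item[(W1)] The map $S_\delta\to\RG(U_\theta,\OO)_\delta$ is an
isomorphism for all $\delta\in\LL-\LL$.
\item[(W2)] If $F\in D_{\rm qc}(X_\theta)$ and $\RHom(\OO(\chi),F)=0$
for all $\chi\in\LL$, then $F=0$.
\end{itemize}
\end{definition}

\begin{remark}\label{quasiaffine}
As $U_\theta$ is quasi-affine, $\RG(U_\theta,F)=0$ implies $F=0$.
Hence (W2) holds as soon as the triangulated category generated by the
$\OO(\chi)$ with $\chi\in\LL$ contains $\OO(\chi)$ for every
$\chi\in A$.
\end{remark}

The next statement is standard, compare \cite{SV2}.

\begin{proposition}\label{nccr}
Suppose that the weight system of a Gorenstein toric singularity $R$
has a window $(\theta,\LL)$. Then
$\Lambda=\End_R(\bigoplus_{\chi\in\LL}S_\chi)$ is a toric NCCR of $R$.
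\end{proposition}

\begin{proof}
Put $X=X_\theta$ and $T=\bigoplus_{\chi\in\LL}\OO(\chi)$. By (W2), $T$
is a compact generator of $D_{\rm qc}(X)$. By (W1) and \eqref{homs},
$\RHom(T,T)=\Lambda$. The generator $T\boxtimes T^\vee$ then
identifies $D_{\rm qc}(X\times X)$ with the derived category of
$\Lambda$-bimodules, and it sends the direct image of $\OO_X$ under
the diagonal to $\Lambda$. The diagonal is finite and $X\times X$ is
smooth, so this direct image is perfect. Therefore $\Lambda$ has
finite projective dimension as a bimodule, and hence finite global
dimension.

Let $\omega_R$ be the canonical module of $R$. The morphism
$X\to\Spec R$ is proper, its source and target have the same
dimension, and $\omega_X=\OO_X$. Grothendieck duality \cite{Nironi}
gives
$$
\RHom_R(\Lambda,\omega_R)\cong\RHom_X(T^\vee\otimes T,\omega_X)
\cong\Lambda .
$$
This complex is concentrated in degree zero, so $\Lambda$ is maximal
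Cohen-Macaulay.
\end{proof}

\section{Isolated rays}\label{sec4}

\begin{definition}
A ray $B$ is \emph{isolated} if there is a linear function $\lambda$
on $A_\RR$ with $\lambda(b)=1$ and $\lambda(\beta_p)\leq0$ for all
$p\notin B$. To \emph{eliminate} $B$ is to pass to the weight system
formed by $A'=A/A_B$ and the images of the $\beta_p$ with $p\notin B$.
\end{definition}

An elimination lowers the rank by one, and it lowers the number of
rays by at least one. The following is a version of the familiar
construction of tilting bundles on a fibration over a projective
space.

\begin{proposition}\label{eliminate}
If the system obtained by eliminating an isolated ray has a window,
then so does the original system.
\end{proposition}

\begin{proof}
Objects attached to the smaller system will carry a prime. Let
$(\theta',\LL')$ be its window and put $U'=U_{\theta'}$. Take
$\theta=\tilde\theta+Nb$, where $\tilde\theta$ is a rational lift of
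$\theta'$ and $N$ is a large integer. Then $\lambda(\theta)>0$. The
cone of a set of weights contains $\theta$ if and only if the set
meets $B$ and the image of the cone in $A'_\RR$ contains $\theta'$.
It follows that $\theta$ is generic and that
$$
U_\theta=U'\times(\CC^B\setminus\{0\}).
$$
Let $\LL$ be the set of those $\chi\in A$ that map to $\LL'$ and
satisfy $0\leq\lambda(\chi)<1$. It is finite, because $\lambda$
restricts to $\tau$ on $A_B$.

Let $\delta\in\LL-\LL$. The K\"unneth formula and (W1) for $\LL'$ give
$$
\RG(U_\theta,\OO)_\delta=\bigoplus_{\alpha\in A_B}
S'_{\delta-\alpha}\otimes\RG(\CC^B\setminus\{0\},\OO)_\alpha ,
$$
where $S'$ is now graded by $A$. If $S'_{\delta-\alpha}\neq0$, then
$\lambda(\delta-\alpha)\leq0$, so that
$\tau(\alpha)\geq\lambda(\delta)>-1$. By Lemma \ref{oneray}(a), no
negative monomial contributes. This proves (W1).

Suppose that $\RHom(\OO(\chi),F)=0$ for all $\chi\in\LL$. By Lemma
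\ref{oneray}(b), the same is true for all $\chi\in A$ that map to
$\LL'$. Let $F'$ be the derived direct image of $F$ on $U'$, viewed as
an equivariant complex for the subgroup $G'\subseteq G$. For
$\chi'\in\LL'$, the complex $\RHom(\OO(\chi'),F')$ is the direct sum
of the $\RHom(\OO(\chi),F)$ over all lifts $\chi$ of $\chi'$, so it
vanishes. Thus $F'=0$. Then $\RG(U_\theta,F)=0$, and $F=0$.
\end{proof}

We now describe the systems with few rays to which this step does not
apply. Let $B_1,\ldots,B_n$ be all the rays, and let $b_1,\ldots,b_n$
be the corresponding sums of weights. These vectors span $A_\RR$, and
their sum in $A_\RR$ is zero. The space
$$
K=\Big\{c\in\RR^n:\ \sum_ic_ib_i=0\Big\}
$$
therefore has dimension $n-r$ and contains $(1,\ldots,1)$. The
coordinate functions $v_1,\ldots,v_n\in K^*$ affinely span an affine
space of dimension $n-r-1$. They form the Gale dual of the $b_i$, and
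they have two properties that we will use repeatedly.
\begin{itemize}
\item The linear relations among the $b_i$ are the sequences $(c(v_i))$
with $c$ an affine function.
\item The affine dependencies among the $v_i$ are the sequences
$(\lambda(b_i))$ with $\lambda$ a linear function on $A_\RR$.
\end{itemize}

\begin{proposition}\label{polygon}
Suppose that $r\geq1$, that $n\leq r+3$, and that no ray is isolated.
Then $n=r+3$, and $v_1,\ldots,v_n$ are the distinct vertices of a
convex polygon.
\end{proposition}

\begin{proof}
If $v_i$ is a convex combination of the $v_j$ with $j\neq i$, then the
resulting affine dependency shows that $B_i$ is isolated. So the $v_i$
are the distinct vertices of a polytope of dimension $n-r-1\leq2$.
Since $r\geq1$, this polytope is not a simplex, and in particular it
is neither a point nor a segment.
\end{proof}

\section{The case of a polygon, the preliminaries}\label{sec5}
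In this section and in Section \ref{sec7} we assume that the $v_i$ are
the vertices of a convex $n$-gon with $n\geq4$, numbered cyclically by
$\ZZ/n\ZZ$. The \emph{arcs} of a proper subset $I\subset\ZZ/n\ZZ$ are
its maximal sets of consecutive indices.

Fix a generic $\theta$, write $\theta=\sum_ih_ib_i$, and put
$U=U_\theta$. For a set $Z$ of indices, $\theta$ lies in the cone of
the $b_i$ with $i\notin Z$ if and only if some affine function $c$
satisfies $c(v_i)\leq h_i$ for all $i$, with equality on $Z$. This
says that $Z$ lies in a cell of the regular subdivision $\TT$ of the
polygon given by the heights $h_i$. Since $\theta$ is generic, $\TT$
is a triangulation. Hence
\begin{equation}\label{U}
U=\{x:\ \text{the set of $i$ with $x_{B_i}=0$ lies in a triangle of
$\TT$}\}.
\end{equation}

\begin{proposition}\label{cohomology}
The map $S_\delta\to\RG(U,\OO)_\delta$ is an isomorphism unless there
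is a subset $I$ with at least two arcs such that, in $A_\RR$,
\begin{equation}\label{forbidden}
\delta\in-\sum_{i\in I}\RR_{\geq1}b_i+\sum_{i\notin I}\RR_{\geq0}b_i .
\end{equation}
\end{proposition}

\begin{proof}
The triangles and the diagonals of $\TT$ are the vertices and the
edges of a tree $\Theta$. For a triangle or a diagonal $Z$, let $U_Z$
be the open set where $x_{B_i}\neq0$ for all $i\notin Z$. For each
$x\in U$, the $Z$ with $x\in U_Z$ form a nonempty subtree. So there is
a Mayer-Vietoris triangle
$$
\RG(U,\OO)\to\bigoplus_{\text{triangles}}\RG(U_Z,\OO)\to
\bigoplus_{\text{diagonals}}\RG(U_Z,\OO).
$$
It is graded by $\ZZ^d$, and we consider its piece of multidegree $u$.
By Lemma \ref{oneray}(a), this piece is zero unless the set of $p$
with $u_p<0$ equals $\bigcup_{i\in I}B_i$ for some $I$. In that case
the term for $Z$ is one-dimensional if $Z\cap I=\emptyset$ and zero
otherwise, and the restriction maps between nonzero terms are
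isomorphisms. Up to a shift, $\RG(U,\OO)_u$ is therefore the cochain
complex of the pair $(\Theta,\Theta_I)$, where $\Theta_I$ is the
subgraph of those $Z$ that meet $I$.

For empty $I$ we get $\CC x^u$ in degree zero. Each $\Theta_{\{i\}}$
is a path, and $\Theta_{\{i\}}$ meets $\Theta_{\{i+1\}}$ in the
triangle that contains the side $v_iv_{i+1}$. So if $I$ is one arc or
all of $\ZZ/n\ZZ$, then $\Theta_I$ is a nonempty subtree and the
complex is acyclic. For the remaining $I$, the degree of $x^u$
satisfies \eqref{forbidden}.
\end{proof}

The rest of this section is the construction of \cite[Section 6]{BH},
applied to the vectors $b_i$. Choose numbers $\phi_k>0$ such that the
points
$$
w_k=(v_k-v_{k-1})/\phi_k
$$
are, in cyclic order, the vertices of a convex $n$-gon. For instance,
the Euclidean lengths of the sides place the $w_k$ on a circle. Since
$\sum_ib_i=0$, there are unique $t_k\in A_\RR$ with
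$$
t_{k+1}-t_k=b_k\quad(k\in\ZZ/n\ZZ),\qquad \sum_k\phi_kt_k=0 .
$$

\begin{definition}
We denote by $W$ the zonotope
$$
W=\Big\{\sum_ks_kt_k:\ |s_k|\leq\tfrac12\Big\}\subset A_\RR .
$$
\end{definition}

The $t_k$ span $A_\RR$, so $W$ has nonempty interior. A linear
function $\lambda$ has maximum $\frac12\sum_k|\lambda(t_k)|$ on $W$.
Let us call $\lambda$ \emph{alternating} if exactly four of the
numbers $\lambda(t_k)$ are nonzero and their signs alternate in the
cyclic order.

\begin{lemma}\label{alternating}
For any four indices there is an alternating function that is nonzero
on the corresponding $t_k$. The outer normal of every facet of $W$ is
alternating.
\end{lemma}

\begin{proof}
A sequence $(y_k)$ has the form $(\lambda(t_k))$ if and only if
$\sum_k\phi_ky_k=0$ and $(y_{i+1}-y_i)$ is an affine dependency among
the $v_i$. After summation by parts, the second condition reads
$\sum_k\phi_ky_kw_k=0$. So the two conditions say that $(\phi_ky_k)$
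is an affine dependency among the $w_k$. Three vertices of a convex
polygon are affinely independent. Four of them have one dependency up
to scale, and its signs alternate. Finally, the normals to the facets
of $W$ are the nonzero $\lambda$ for which the support of
$(\lambda(t_k))$ is minimal.
\end{proof}

\begin{proposition}\label{vanishing}
If $\chi,\chi'\in A$ lie in the interior of the same translate of $W$,
then $S_{\chi-\chi'}\to\RG(U,\OO)_{\chi-\chi'}$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose that $\delta=\chi-\chi'$ satisfies \eqref{forbidden} for a set
$I$ with at least two arcs. Call $k$ an entrance if $k-1\notin I$ and
$k\in I$, and an exit if $k-1\in I$ and $k\notin I$. Entrances and
exits alternate, and there are at least two of each. Lemma
\ref{alternating} gives a function $\lambda$ for which $\lambda(t_k)$
is negative at two entrances, positive at two exits, and zero
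elsewhere. Then $\lambda(b_i)=\lambda(t_{i+1})-\lambda(t_i)$ is
nonnegative for $i\in I$ and nonpositive for $i\notin I$. The sum over
$I$ telescopes, and we obtain
$$
\lambda(\delta)\leq-\sum_{i\in I}\lambda(b_i)=-\sum_k|\lambda(t_k)| .
$$
This is impossible for a difference of two interior points of a
translate of $W$.
\end{proof}

\section{Complexes attached to arcs}\label{sec6}
The next proposition supplies the relations between line bundles. It
holds for an arbitrary weight system.

\begin{proposition}\label{arc}
Let $B_1,\ldots,B_l$ be distinct rays, and let $J_2,\ldots,J_l$ be
unit intervals that contain $0$. There is a finite complex
$$
\cdots\to C_2\to C_1\to C_0=S\to0
$$
of finitely generated $A$-graded free $S$-modules with the following
properties.

{\rm (a)} It is exact on the open set where none of
$x_{B_1},\ldots,x_{B_l}$ is zero.

{\rm (b)} For $i\geq1$, the module $C_i$ is a sum of modules
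$S(-\sigma)$ such that $\sigma=\sum_k\tau_kb_k$ in $A_\RR$, where the
$\tau_k$ are not all zero and
$$
0\leq\tau_k\leq1\quad(1\leq k\leq l),\qquad
\tau_k-\tau_{k-1}\in J_k\quad(2\leq k\leq l).
$$
\end{proposition}

\begin{proof}
Let $\tilde S=\CC[x_{B_1},\ldots,x_{B_l}]$, graded by
$\tilde A=\bigoplus_kA_{B_k}$. Let $\tau_k\colon\tilde A\to\RR$ be the
function $\tau$ of the $k$-th summand, and put
$\kappa=(b_1,\ldots,b_l)$, so that $\tau_k(\kappa)=1$ for all $k$. The
stack
$$
Y=\Big[\prod_k(\CC^{B_k}\setminus\{0\})\Big/\Hom(\tilde A,\CC^*)\Big]
$$
is a smooth proper Deligne-Mumford stack with canonical bundle
$\OO(-\kappa)$. The bundles $\OO(\sigma)$ generate $D^b(Y)$, because
finitely generated graded $\tilde S$-modules have finite free
resolutions. Consider the strip
$$
\Sigma=\{\sigma\in\tilde A:\ \tau_k(\sigma)-\tau_{k-1}(\sigma)\in J_k
\text{ for }2\leq k\leq l\}.
$$
It contains $0$ and is invariant under translation by $\kappa$.

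{\bf Cohomology in the strip.}
Let $\sigma,\sigma'\in\Sigma$ and $\delta=\sigma-\sigma'$. By Lemma
\ref{oneray}(a), the cohomology of $\OO(\delta)$ has a basis of
products of $l$ monomials, one for each ray, each of them ordinary or
negative. Since $|\tau_k(\delta)-\tau_{k-1}(\delta)|<1$, two
consecutive factors must be of the same kind. Consequently,
\begin{equation}\label{strip}
\RHom_Y(\OO(-\sigma),\OO(-\sigma'))=\tilde S_{\sigma-\sigma'}
\end{equation}
unless $\tau_k(\sigma-\sigma')\leq-1$ for all $k$.

{\bf A first exceptional collection.}
Let $\Sigma_1$ be the finite set of those $\sigma\in\Sigma$ with
$0<\tau_1(\sigma)\leq1$. Choose $\epsilon>0$ so small that
$$
f=\tau_1+\epsilon(\tau_1+\cdots+\tau_l)
$$
takes values in $(0,2)$ on $\Sigma_1$. Formula \eqref{strip} holds for
all $\sigma,\sigma'\in\Sigma_1$, and $f$ is positive on the degree of
every variable. So the bundles $\OO(-\sigma)$ with
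$\sigma\in\Sigma_1$, listed in order of decreasing $f$, form a strong
exceptional collection.

This collection is full. When the first $l-1$ components of
$\sigma\in\Sigma_1$ are fixed, the last one runs over all elements
with $\tau_l$ in a unit interval. By Lemma \ref{oneray}(b), we may
then let it be arbitrary. We repeat this with the components
$l-1,\ldots,1$ and obtain all the $\OO(-\sigma)$.

{\bf A second exceptional collection.}
The $\sigma\in\Sigma_1$ with $f(\sigma)>f(\kappa)$ form an initial
segment of the collection. Replace each of them by $\sigma-\kappa$,
and call the resulting set $\Sigma_0$. A semiorthogonal decomposition
$D^b(Y)=\langle\mathcal A,\mathcal B\rangle$ gives another one,
$\langle\mathcal B,\mathcal A\otimes\omega_Y^{-1}\rangle$, see
\cite{BK}. So the bundles $\OO(-\sigma)$ with $\sigma\in\Sigma_0$
still generate $D^b(Y)$. We have
$$
\kappa\in\Sigma_0,\qquad 0<f\leq f(\kappa)\ \text{ on }\Sigma_0 .
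$$
It follows that \eqref{strip} holds for all $\sigma\in\Sigma_0$ and
$\sigma'\in\Sigma_0\cup\{0\}$. In particular, the new collection is
again strong.

Let $E=\bigoplus_{\sigma\in\Sigma_0}\OO(-\sigma)$. By \cite{Bondal},
the functor $\RHom(E,-)$ is an equivalence of $D^b(Y)$ with the
bounded derived category of the directed algebra $\End(E)$. It takes
the $\OO(-\sigma)$ to the indecomposable projective modules. Let
$N_\sigma\in D^b(Y)$ correspond to their simple quotients. By
\eqref{strip}, the bundle $\OO$ corresponds to a module. The minimal
projective resolution of this module is a finite exact complex
\begin{equation}\label{resolution}
\cdots\to E_2\to E_1\to\OO\to0
\end{equation}
on $Y$, whose terms $E_i$ are sums of bundles $\OO(-\sigma)$ with
$\sigma\in\Sigma_0$. Using \eqref{strip} once more, we see that it
comes from a complex of graded free $\tilde S$-modules. We let $C$ be
the tensor product of that complex with $S$, graded through the map
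$\tilde A\to A$. Then (a) holds.

{\bf The bounds.}
Suppose that $\OO(-\sigma)$ occurs in some $E_i$. Then
$\sigma\in\Sigma$ and $f(\sigma)>0$, so it only remains to prove that
$0\leq\tau_k(\sigma)\leq1$. In a minimal resolution, every summand of
every term has nonzero image under the differential. Following
nonzero maps down to $\OO$, we find that $\sigma$ is the degree of a
monomial. Hence $\tau_k(\sigma)\geq0$.

Minimality also gives $\RHom(\OO,N_\sigma)\neq0$. By Serre duality,
$$
\RHom(N_\sigma,\OO(-\kappa))\neq0 .
$$
Since $f\leq f(\kappa)$ on $\Sigma_0$, no other member of the
collection has a nonzero map to $\OO(-\kappa)$. Thus
$\OO(-\kappa)=N_\kappa$, and so $\OO(-\kappa)$ occurs in the minimal
projective resolution of $N_\sigma$. That resolution ends in
$\OO(-\sigma)$. As before, $\kappa-\sigma$ is the degree of a
monomial, and $\tau_k(\sigma)\leq1$.
\end{proof}

\begin{remark}
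For $l=1$ one gets the Koszul complex of $x_{B_1}$. If each $B_k$ has
one element, then the complex is the multiplication by the product of
the $l$ variables.
\end{remark}

\section{The case of a polygon, the window}\label{sec7}
We return to the notation of Section \ref{sec5}. Given $\chi\in A$ and
a facet of $W$, the points $z\in A_\RR$ for which $\chi-z$ lies in the
affine span of the facet form a hyperplane. We call these countably
many hyperplanes \emph{walls}. For $z\in A_\RR$, let $\LL(z)$ be the
finite set of elements of $A$ whose images lie in $z+W$.

\begin{proposition}\label{relation}
Let $\Phi$ be a facet of $W$. There is a linear function $\mu$ on
$A_\RR$ with the following property. If $\chi\in A$ lies in the
relative interior of $z+\Phi$, then $\OO(\chi)$ belongs to the
triangulated subcategory of $D^b(X_\theta)$ generated by the
$\OO(\chi')$ with $\chi'\in\LL(z)$ and $\mu(\chi')<\mu(\chi)$.
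\end{proposition}

\begin{proof}
Let $\lambda$ be the outer normal of $\Phi$. By Lemma
\ref{alternating}, there are indices $k_1,k_2,k_3,k_4$ in cyclic order
such that $\lambda(t_k)$ is negative for $k=k_1,k_3$, positive for
$k=k_2,k_4$, and zero otherwise. We can write
$\chi-z=\sum_ks_kt_k$ with
$$
s_{k_1}=s_{k_3}=-\tfrac12,\qquad s_{k_2}=s_{k_4}=\tfrac12,\qquad
|s_k|<\tfrac12\ \text{ for all other }k .
$$
Divide $\ZZ/n\ZZ$ into the four arcs
$I_j=\{k_j,k_j+1,\ldots,k_{j+1}-1\}$, where $k_5=k_1$.

Any choice of one vertex from each arc gives an affine dependency
which is positive at the vertices from $I_1$ and $I_3$ and negative at
the other two. The sum of these dependencies over all choices is a
linear function $\mu$ such that $\mu(b_i)>0$ on $I_1\cup I_3$ and
$\mu(b_i)<0$ on $I_2\cup I_4$.

A segment from $I_1$ to $I_3$ crosses every segment from $I_2$ to
$I_4$. So $\TT$ cannot contain edges of both kinds, and there are two
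cases.

{\bf Case 1: no edge of $\TT$ joins $I_1$ to $I_3$.}
Apply Proposition \ref{arc} to the rays of $I_1$, and then to the rays
of $I_3$, with
$$
J_k=[-\tfrac12-s_k,\ \tfrac12-s_k).
$$
Here $k$ and $k-1$ lie in the same arc, so $|s_k|<\frac12$ and
$0\in J_k$. By \eqref{U}, at each point of $U$ there is one of the two
arcs on which no $x_{B_i}$ is zero. Near that point the corresponding
complex is split exact. So the tensor product of the two complexes is
exact on $U$.

After a twist by $\chi$, this tensor product resolves $\OO(\chi)$ by
sums of bundles $\OO(\chi')$ with $\chi'=\chi-\sum_k\tau_kb_k$ in
$A_\RR$. The numbers $\tau_k$ lie in $[0,1]$, vanish outside
$I_1\cup I_3$, and are not all zero. Hence $\mu(\chi')<\mu(\chi)$.
Since $b_k=t_{k+1}-t_k$, we have
$$
\chi'-z=\sum_ks_k't_k,\qquad s_k'=s_k+\tau_k-\tau_{k-1}.
$$
For $k=k_1,k_3$ this gives $s'_k=-\frac12+\tau_k$, and for
$k=k_2,k_4$ it gives $s'_k=\frac12-\tau_{k-1}$. For the other
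$k\in I_1\cup I_3$ we have $\tau_k-\tau_{k-1}\in J_k$, and for the
remaining $k$ we have $s'_k=s_k$. In every case $|s_k'|\leq\frac12$,
so $\chi'\in\LL(z)$.

{\bf Case 2: no edge of $\TT$ joins $I_2$ to $I_4$.}
Apply Proposition \ref{arc} to $I_2$ and to $I_4$, with
$J_k=[s_k-\frac12,s_k+\frac12)$. The tensor product is again exact on
$U$, and so is its dual. The twist of the dual by $\chi$ expresses
$\OO(\chi)$ through bundles $\OO(\chi')$ with
$\chi'=\chi+\sum_k\tau_kb_k$, where now $\tau$ is supported on
$I_2\cup I_4$. Again $\mu(\chi')<\mu(\chi)$. The coefficients of
$\chi'-z$ are $s'_k=s_k-\tau_k+\tau_{k-1}$. They equal
$\frac12-\tau_k$ for $k=k_2,k_4$ and $-\frac12+\tau_{k-1}$ for
$k=k_1,k_3$. The others are either controlled by $J_k$ or unchanged.
So $\chi'\in\LL(z)$.
\end{proof}

\begin{theorem}\label{polygonwindow}
If $z_0\in A_\RR$ lies on no wall, then $(\theta,\LL(z_0))$ is a
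window.
\end{theorem}

\begin{proof}
The elements of $\LL(z_0)$ lie in the interior of $z_0+W$, so (W1)
follows from Proposition \ref{vanishing}.

Let $\DD$ be the triangulated category generated by the $\OO(\chi)$
with $\chi\in\LL(z_0)$, and let $\chi_1\in A$ be arbitrary. By Remark
\ref{quasiaffine}, it suffices to show that $\OO(\chi_1)\in\DD$. The
points $z_1$ with $\chi_1\in\LL(z_1)$ form a set with nonempty
interior. So we can choose such a $z_1$ which lies on no wall, and for
which no point of the segment $[z_0,z_1]$ lies on two non-parallel
walls.

Let $z$ travel along this segment. Only finitely many elements of $A$
ever belong to $\LL(z)$, and this set changes at finitely many points.
Let $z$ be one of these points, and assume that all the bundles met
earlier lie in $\DD$. By the choice of $z_1$, the elements of $A$ on
the boundary of $z+W$ lie in the relative interiors of two opposite
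facets $z+\Phi$ and $z-\Phi$. The segment is transversal to the walls
that it meets, so we may assume that the outer normal of $\Phi$ is
positive on $z_1-z_0$.

The elements of $\LL(z)$ that do not lie on $z+\Phi$ were in the
interior of the zonotope just before the point $z$, so their bundles
lie in $\DD$. For the elements on $z+\Phi$ the same follows from
Proposition \ref{relation}, by induction on the value of $\mu$. The
set that we see just after $z$ is contained in $\LL(z)$. After
finitely many steps we arrive at $z_1$ and conclude that
$\OO(\chi_1)\in\DD$.
\end{proof}

We can now prove the results announced in the introduction.

\begin{theorem}\label{general}
Suppose that a sequence of eliminations of isolated rays, possibly
empty, turns a weight system into one of some rank $r$ with at most
$r+3$ rays. Then the original system has a window. If it is the weight
system of a Gorenstein toric singularity $R$, then $R$ has a toric
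NCCR.
\end{theorem}

\begin{proof}
Further eliminations preserve the bound on the number of rays. By
Proposition \ref{eliminate}, we may therefore assume that there are at
most $r+3$ rays and that none of them is isolated. If $r=0$, then $A$
is finite, and $(0,A)$ is a window with $U_\theta=\CC^d$. If $r\geq1$,
then Proposition \ref{polygon} shows that Theorem \ref{polygonwindow}
applies. The last claim follows from Proposition \ref{nccr}.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Gorenstein toric singularity whose class group has rank
$r$. If the nonzero weights of $R$ in $\Cl(R)\otimes\RR$ lie on at
most $r+3$ rays, then $R$ has a toric NCCR.
\end{theorem}

\begin{proof}
This is Theorem \ref{general} for the empty sequence.
\end{proof}

\begin{corollary}\label{copies}
Let $\CC[V]^G$ be the Cox presentation of a three-dimensional
Gorenstein toric singularity. Then $\CC[V^{\oplus N}]^G$ has a toric
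NCCR for every $N\geq1$.
\end{corollary}

\begin{proof}
Repeating the weights changes neither the rank nor the rays. It also
preserves the property that all the weights but one generate $A$ as a
monoid, so the new system is the weight system of its ring of
invariants.
\end{proof}

\section{The case of ${\rm rk}(\Cl)=2$ and five rays}\label{sec8}
Let $A=\ZZ^2$, and take $N$ variables of each of the degrees
$$
(1,1),\quad(0,-2),\quad(-1,2),\quad(1,-1),\quad(-1,0).
$$
The ring $R$ has dimension $5N-2$. For $N=1$ it is the anticanonical
cone over the del Pezzo surface of degree seven. No two rays are
opposite, so the weights are not quasi-symmetric, and no ray is
isolated. The Gale dual of the $b_i$ is the pentagon with the vertices
$$
(1,0),\quad(1,1),\quad(0,1),\quad(-1,0),\quad(0,-1).
$$
Its side vectors are in convex position, so we can take all $\phi_k$
equal to $1$. The vectors $t_1,\ldots,t_5$ are then $\frac N5$ times
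$$
(-3,-1),\quad(2,4),\quad(2,-6),\quad(-3,4),\quad(2,-1),
$$
and $W$ is a decagon of area $\sum_{k<l}|\det(t_k,t_l)|=5N^2$.
Opposite sides of $W$ differ by lattice vectors, so all generic
translates of $W$ contain the same number of lattice points. This
number is the area. We obtain an NCCR given by a sum of $5N^2$
divisorial ideals.

For each side of $W$, three of the arcs $I_j$ have one element and the
fourth has two. Let $N=2$, and let the two rays of the long arc carry
variables $x_1,x_2$ of degree $\alpha$ and $y_1,y_2$ of degree
$\beta$. If the interval $J_2$ contains $-\frac12$, then the
requirements of Proposition \ref{arc} are met by the complex
$$
0\to S(-2\alpha-2\beta)\to S(-2\alpha-\beta)^{2}\to S(-\alpha)^{2}
\to S\to0,
$$
which splices the Koszul complexes of $y$ and of $x$ along
$S(-2\alpha)$. The pairs $(\tau_1,\tau_2)$ that occur are
$(\frac12,0)$, $(1,\frac12)$ and $(1,1)$. The free resolution of the
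ideal $(x_1,x_2)(y_1,y_2)$ would involve both $(1,\frac12)$ and
$(\frac12,1)$, and no unit interval contains both of the resulting
differences.

\section{Comments}\label{sec9}
Conjecture \ref{conj} remains open for general weights. The hypothesis
on the number of rays entered only through the polygon. It allowed us
to describe the cohomology by arcs, to match the arcs with the facets
of $W$, and to find, for every facet, two opposite arcs that are not
joined in the triangulation.

Since the fourfold of \cite{SV, SV1} has $r+4$ rays and no toric NCCR,
the next case cannot be reached by line bundles alone, whatever
polytope replaces $W$. That fourfold does have an NCCR which is not
toric \cite{SV1}. Propositions \ref{eliminate} and \ref{arc} hold for
arbitrary weights, but we do not know a general way to produce the
summands of higher rank that are needed.

\end{document}
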